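\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SMP}{\mathit{SMP}}
\newcommand{\FIP}{\mathit{FIP}}
\newcommand{\perf}{\mathit{perf}}
\newcommand{\priv}{\mathit{priv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Ex}{\mathbf{E}}

\title{\bfseries On the Exact Price of Imperfect Shared Randomness\\
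in Simultaneous Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players send one message each to a referee, and use common random bits to
coordinate what they send. How much longer must the messages be if those bits
are only correlated?

Bavarian, Gavinsky and Ito showed that a $k$-bit protocol for $n$-bit inputs can
be run with any source $\rho$ at cost $O((k+\log n)\col_\rho(n))$, where
$\col_\rho$ is the \emph{collision complexity} of the source. They matched this
up to poly-logarithmic factors with a family of partial functions that has
$k=\Theta(\log n)$. We show that the simulation is optimal up to an absolute
constant factor, for every $k$ between $C\log n$ and $n$, and already for
\emph{total} functions. For each such $k$ we construct a total Boolean function
that costs $\Theta(k)$ with perfect shared randomness and
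$\Theta(\min\{n,\,k\col_\rho(n)\})$ with every source $\rho$.

In particular, any constant amount of noise in the shared bits raises the
complexity of a total function from logarithmic to polynomial.
\end{abstract}

\section{Introduction}

A basic way to understand a computational resource is to weaken it and measure
what is lost. In communication complexity one such resource is \emph{shared
randomness}, which lets separated parties make the same random choices.
Bavarian, Gavinsky and Ito~\cite{BGI} proposed to weaken it by giving the
parties choices that are correlated but not identical. The purpose of this work
is to determine the worst-case loss that results in simultaneous communication.

\begin{definition}[Source]
A \emph{source of shared randomness} is the joint distribution $\rho$ of two
finite random variables, neither of them constant. The players may draw any
finite number of independent samples from $\rho$. Alice sees the first
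coordinate of each sample and Bob sees the second.
\end{definition}

The two extreme sources are $\rho_\perf$, a pair of equal uniform bits, and
$\rho_\priv$, a pair of independent uniform bits.

\subsection{Simultaneous messages with a shared source: definitions and examples}

In the \emph{simultaneous message passing (SMP)} model, Alice and Bob each hold
an $n$-bit input. Each of them sends one message to a referee, who has to output
the value of a Boolean function $f$ of the two inputs. The cost of a protocol is
the largest total length of the messages. We write $\SMP_\rho(f)$ for the least
cost of a protocol that uses $\rho$ and errs with probability at most $1/3$ on
every input where $f$ is defined, and we abbreviate $\SMP_{\rho_\perf}$ and
$\SMP_{\rho_\priv}$ to $\SMP_\perf$ and $\SMP_\priv$. As in~\cite{BGI}, private
coins are always allowed.

\begin{example}
The source $\rho_{BSC_p}$ consists of two uniform bits that differ with
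probability $p$. The source $\rho_{\mathit{disj}}$ is uniform on $\{00,01,10\}$.
\end{example}

Such sources are compared in~\cite{BGI} through the following quantity.

\begin{definition}[Collision complexity]
The \emph{collision complexity} $\col_\rho(n)$ is the least $T$ for which the
players, using $\rho$ and no communication, can output sets $A,B\subseteq[n]$ of
size at most $T$ such that $\Pr[i\in A\cap B]\ge 1/n$ for every $i\in[n]$.
\end{definition}

It ranges from $1$ for $\rho_\perf$ to $\Theta(\sqrt n)$ for $\rho_\priv$.

\paragraph{Our goal.}
Given $n$, $k$ and $\rho$, we want to know how large $\SMP_\rho(f)$ can be when
$\SMP_\perf(f)\le k$, and whether the worst case needs a promise on the inputs.

\subsection{Our results}

The main theorem of~\cite{BGI} has two halves. The first is a simulation.

\begin{theorem}[{\cite[Section 6]{BGI}}]\label{thm:sim}
For every source $\rho$ and every total or partial Boolean function $f$ on
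$n$-bit inputs,
$\SMP_\rho(f)=O\big((\SMP_\perf(f)+\log n)\col_\rho(n)\big)$, with an absolute
implied constant.
\end{theorem}

The second half concerns a partial function, gap-inner-product, whose complexity
with perfect randomness is $\Theta(\log n)$. With the source $\rho$ it requires
$\Omega(\max\{\log n,\col_\rho(n/\log n)\})$ bits~\cite[Section 7]{BGI}, which is
within a factor $O(\log^2 n)$ of Theorem~\ref{thm:sim}. The promise is essential
to this example. The standard total function that benefits from shared
randomness, equality, is shown in~\cite{BGI} to cost $O(1)$ with every
non-product source.

\begin{question}
Do total functions have a cheaper simulation? Must the factor $\col_\rho(n)$ be
paid for every bit of a long protocol? Can logarithmic factors be saved?
\end{question}

Our main theorem settles all three points: the simulation cannot be improved.

\begin{theorem}\label{thm:main}
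There is an absolute constant $C$ with the following property. For all integers
$n\ge2$ and $k$ with $C\log n\le k\le n$ there is a \emph{total} function
$f_{n,k}\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ with
$\SMP_\perf(f_{n,k})\le k$ such that, for every source $\rho$,
\[
 \SMP_\rho(f_{n,k})=\Theta\big(\min\{\,n,\ k\cdot\col_\rho(n)\,\}\big).
\]
The implied constants do not depend on $n$, $k$ or $\rho$.
\end{theorem}

Together with Theorem~\ref{thm:sim}, this shows that throughout this range the
maximum of $\SMP_\rho(f)$ subject to $\SMP_\perf(f)\le k$ is
$\Theta(\min\{n,k\col_\rho(n)\})$, for partial and total functions alike. The
upper bound is that of~\cite{BGI}; our contribution is the function and the lower
bound. The latter holds even if the referee sees all the randomness of both
players.

The function is an identity test. Roughly speaking, Alice holds polynomials
$x_1,\dots,x_m,u$ and Bob holds polynomials $y_1,\dots,y_m,v$, where
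$m=\Theta(k)$, and the referee must decide whether
\[
 x_1y_1+\dots+x_my_m+u+v=0 .
\]
With perfect randomness the players evaluate their polynomials at a common random
point. No promise is needed, since a non-zero polynomial has few roots. Two
changes make the bound exact. We replace polynomials by functions on a curve with
many points, so that an evaluation has constant length. We also draw the vectors
$x$ and $y$ from small-bias sets, so that the input length does not grow with
$m$. The formal definition is in Section~\ref{sec:function}.

The following consequences for particular sources are derived in the appendix.

\begin{cor}\label{cor:examples}
Fix $0<p<1/2$, and let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] There is a total function with $\SMP_\perf=O(\log n)$ that costs
$\Omega(n^p\log n)$ with $\rho_{BSC_p}$ and $\Omega(n^{1/4}\log n)$ with
$\rho_{\mathit{disj}}$.
\item[(ii)] There is a total function with $\SMP_\perf=O(\sqrt n)$ and
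$\SMP_\priv=\Omega(n)$.
\item[(iii)] For $k_0(p)\le k\le C\log n$, the largest cost with $\rho_{BSC_p}$ of
a total function with $\SMP_\perf\le k$ is $2^{\Theta(k)}$. Here $k_0(p)$ and the
implied constants depend only on $p$.
\end{itemize}
\end{cor}

Part (iii) shows that Theorem~\ref{thm:main} would be false for $k=o(\log n)$. We
do not determine the worst case in that range for general sources.

\section{Background and related work}

\paragraph{Imperfect randomness in communication.}
With private coins, equality costs $\Theta(\sqrt n)$ in the SMP
model~\cite{Amb,NS,BK}, and solving $k$ instances of length $n/k$ costs
$\Omega(\sqrt{kn})$~\cite{CSWY}. Theorem~\ref{thm:main} gives the larger bound
$\Omega(\min\{n,k\sqrt n\})$ for that source. Canonne, Guruswami, Meka and
Sudan~\cite{CGMS} simulate any $k$-bit protocol with noisy shared bits at cost
$2^{O(k)}$. They show with a promise problem that exponential growth is necessary
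even for interactive protocols. Kundu and Lalonde~\cite{KL} extend the simulation
to entanglement-assisted protocols and carry it out in the SMP model. We know of
no earlier total function that exponentially separates perfect from noisy shared
bits. Several other separations have recently been obtained for total
functions~\cite{Gav,LeG,WW}. They concern interactive protocols, and we do not
use their constructions.

\paragraph{Arithmetic identities.}
Our function is a relative of the integer inner product of Chattopadhyay, Lovett
and Vinyals~\cite{CLV}. G\"o\"os, Harms, Richter and Sofronova~\cite{GHRS}
determined the public-coin complexity of that problem and of point--line
incidence. They compare true identities with identities that fail by a number
divisible by all small moduli, and they separate major and minor arcs in a
Fourier expansion. Our proof has analogues of both steps, but the moduli depend
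on the protocol, and the communication we rule out is far above the public-coin
complexity. Algebraic curves were used to save a logarithmic factor in a
communication protocol by Rubinstein~\cite{Rub}.

\paragraph{Techniques.}
Two ideas come from~\cite{BGI}: turning a short protocol into an agreement
protocol by looking at the coordinates that the messages reveal (see
also~\cite{CGMS}), and using a maximum-correlation bound to discard correlation
that comes from the inputs. Lemma~\ref{lem:partition} adapts the
density-restoring partition from lifting theorems~\cite{GLMWZ,GPW}.
Lemma~\ref{lem:rank} is a version of Kronecker's theorem on Hankel matrices.
Statements of this kind for curves are known~\cite{EKS,Ravi}, and we give a direct
proof of the one we need.

\section{Preliminaries}

Logarithms are to base two. All constants hidden in asymptotic notation are
absolute, except in Corollary~\ref{cor:examples} and the appendix.

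\subsection{Agreement complexity}

In an \emph{agreement protocol} for $\rho$, each player outputs a bit without
communicating. The \emph{cost} is the sum of the two probabilities of outputting
$1$, and the \emph{success probability} is the probability that both output $1$.
Let $\agr_\rho(p)$ be the infimum of the costs of protocols with success
probability at least $p$.

\begin{lemma}[{\cite[Section 5]{BGI}}]\label{lem:colagr}
For every source $\rho$,
$\col_\rho(n)=\Theta(\max\{1,\ n\agr_\rho(1/n)\})$.
\end{lemma}

Since $\agr_\rho$ is non-decreasing, it follows that
\begin{equation}\label{eq:scale}
 \col_\rho(n)=O\big((n/h)\col_\rho(h)\big)\qquad\text{for } h\le n .
\end{equation}

\subsection{Function fields}

We use the standard language of function fields~\cite{Sti}. Throughout,
$q=2^{12}$ and $h\ge64$ is a power of $64$.

\begin{fact}[Garcia and Stichtenoth~\cite{GS}]
For every such $h$ there is a function field with full constant field $\F_q$,
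genus $g\le h$, and at least $63h$ rational places.
\end{fact}

Fix this field and a rational place $P_\infty$. Write $\mathcal L(G)$ for the
Riemann--Roch space of a divisor $G$. For an effective divisor $Q$ put
\[
 U(Q)=\mathcal L(4hP_\infty-Q),\qquad
 V(Q)=\mathcal L(6hP_\infty-Q),\qquad
 W(Q)=\mathcal L(10hP_\infty-Q),
\]
and let $U,V,W$ be these spaces for $Q=0$. We write $Q\wedge Q'$ and $Q\vee Q'$
for the coefficientwise minimum and maximum. It may help to think of $U,V,W$ as
spaces of polynomials of bounded degree, of $W(Q)$ as the multiples of $Q$, and
of $\wedge,\vee$ as gcd and lcm.

\begin{fact}\label{fact:rr}
Let $Q,Q'$ be effective divisors.
\begin{itemize}
\item[(a)] $U(Q)\cdot V\subseteq W(Q)$ and $U\cdot V(Q)\subseteq W(Q)$. Also
$V(Q)\cap V(Q')=V(Q\vee Q')$, and likewise for $U$ and $W$.
\item[(b)] $U,V,W$ have dimensions $4h+1-g$, $6h+1-g$ and $10h+1-g$. If
$\deg Q\le2h$, then $U(Q)$ and $V(Q)$ have codimension $\deg Q$ in $U$ and $V$.
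If $\deg Q\le8h$, then $W(Q)$ has codimension $\deg Q$ in $W$.
\item[(c)] If $\deg Q+\deg Q'\le8h$, then $W(Q)+W(Q')=W(Q\wedge Q')$.
\item[(d)] There are at most $(4hq)^e$ effective divisors of degree $e$.
\end{itemize}
\end{fact}

\begin{proof}
Part (a) follows from the definitions. Part (b) is the Riemann--Roch formula
$\dim\mathcal L(G)=\deg G+1-g$, valid for $\deg G\ge2g-1$. In (c), the left side
is contained in the right side, and by (a) and (b) its codimension is
$\deg Q+\deg Q'-\deg(Q\vee Q')=\deg(Q\wedge Q')$.

By the Hasse--Weil theorem, the generating function of the numbers in (d) is
\[
 \frac{\prod_{i=1}^{2g}(1-\alpha_iT)}{(1-T)(1-qT)},\qquad |\alpha_i|=\sqrt q .
\]
Its coefficients are bounded by those of $(1-qT)^{-(2g+2)}$, hence by
$((2g+2)q)^e\le(4hq)^e$.
\end{proof}

For $a\in\F_q$ let $\chi(a)=(-1)^{\Tr a}$, where $\Tr$ is the trace to $\F_2$.
The characters of a finite $\F_q$-space $X$ are exactly the functions
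$\chi\circ\lambda$ with $\lambda$ in the dual space $X^*$.

\subsection{Small-bias generators}

A map from $\{0,1\}^\ell$ to $X$ is \emph{$\eps$-biased} if every non-trivial
character of $X$ has expectation at most $\eps$ in absolute value on the image of
a uniform seed.

\begin{fact}[Alon, Goldreich, H\aa stad and Peralta~\cite{AGHP}]\label{fact:aghp}
If $|X|=2^N$, there is an explicit $\eps$-biased map to $X$ with seed length
$2\lceil\log(N/\eps)\rceil$.
\end{fact}

The indicator of a coset of a subspace of index $I$ is an average of $I$ signed
characters, one of them trivial. Under an $\eps$-biased map, such a coset
therefore has probability at most $1/I+\eps$.

\section{The total function and its public-coin protocol}\label{sec:function}

From now on $m$ is an integer and
\begin{equation}\label{eq:params}
 100+\log h\le m\le h,\qquad \eps=q^{-100h}.
\end{equation}
Fix $\eps$-biased maps to $U^m$ and to $V^m$ from Fact~\ref{fact:aghp}. For
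$x\in U^m$ and $y\in V^m$ write $\ip xy=\sum_jx_jy_j\in W$.

\begin{definition}[Function-field inner product]
Alice's input is a seed, which generates a vector $x\in U^m$, together with an
element $u\in W$. Bob's input is a seed, which generates $y\in V^m$, together
with an element $v\in W$. Put
\[
 Z=\ip xy+u+v .
\]
The function $\FIP_{h,m}$ equals $1$ if $Z=0$ and $0$ otherwise.
\end{definition}

We denote the input sets by $\Omega_A,\Omega_B$ and the uniform measure on either
of them by $\mu$. We write inputs as $(x,u)$ and $(y,v)$, although different seeds
count as different inputs. An expectation over $x$ or $y$ refers to a uniform
seed unless stated otherwise.

\begin{proposition}\label{prop:upper}
The inputs of $\FIP_{h,m}$ have length at most $3000h$, and
$\SMP_\perf(\FIP_{h,m})\le24(m+1)$.
\end{proposition}

\begin{proof}
Vectors in $U^m$ and $V^m$ have at most $12m(6h+1)\le84h^2$ bits. So a seed has at
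most $2\lceil1200h+\log(84h^2)\rceil\le2500h$ bits. An element of $W$ has at most
$132h$ bits.

Fix $32h$ rational places other than $P_\infty$. The players choose one of them,
$P$, uniformly at random, and each sends the values at $P$ of the $m+1$ functions
they hold. The referee accepts if $Z(P)=0$. A non-zero element of $W$ has at most
$10h$ zeros, so the error probability is at most $10/32<1/3$.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{thm:lower}
Under \eqref{eq:params}, every source $\rho$ satisfies
$\SMP_\rho(\FIP_{h,m})=\Omega(\min\{h,\ m\col_\rho(h)\})$.
\end{theorem}

Before proving it, we deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis forces $n\ge C$, so $n$ is large if $C$ is. Let $h$ be the largest
power of $64$ with $3000h\le n$, and let $m=\min\{h,\lfloor k/24\rfloor-1\}$. For
large enough $C$ these satisfy \eqref{eq:params}, with $h=\Theta(n)$ and
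$m=\Theta(k)$. Let $f_{n,k}$ be $\FIP_{h,m}$, with the inputs padded to $n$ bits
by bits that are ignored.

Proposition~\ref{prop:upper} gives $\SMP_\perf(f_{n,k})\le k$. The upper bound on
$\SMP_\rho(f_{n,k})$ follows from Theorem~\ref{thm:sim} and from the protocol that
sends both inputs. The lower bound follows from Theorem~\ref{thm:lower} and
\eqref{eq:scale}.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:lower}}

For $z\in W$, let $\nu_z$ be the uniform distribution on pairs of inputs with
$Z=z$. Its density with respect to $\mu\times\mu$ is $|W|\cdot\one[Z=z]$. Because
of the terms $u$ and $v$, both marginals of $\nu_z$ are exactly uniform. A correct
protocol must distinguish $\nu_0$ from $\nu_z$ for every $z\ne0$. Given a protocol
of small cost $s$, we find a $z$ for which it fails.

We first refine each message so that it fixes the sender's input modulo a divisor
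of degree $O(s/m)$ and leaves it well spread modulo every larger divisor of
moderate degree. Call these divisors $Q_A$ and $Q_B$. The main step shows that the
referee learns essentially nothing about $Z$ beyond its residue modulo
$Q_A\wedge Q_B$.

The players could force $Q_A\wedge Q_B\ne0$ by always using the same place. But
the places that they use often have small total degree, so some $z\ne0$ vanishes
at all of them. To tell this $z$ from $0$, the players must meet at a place that
each of them uses rarely. This yields an agreement protocol, and shows that $s/m$
is at least of order $\col_\rho(h)$.

Sections~\ref{sec:rank} and~\ref{sec:blocks} prove the main step.
Section~\ref{sec:cor} shows that the correlation between the inputs under $\nu_0$
does not help the players to meet. Section~\ref{sec:finish} completes the proof.
Statements made for Bob also hold for Alice, with $U$ and $V$ exchanged.

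\subsection{Bilinear forms of low rank}\label{sec:rank}

Each $\lambda\in W^*$ defines a bilinear form $(a,b)\mapsto\lambda(ab)$ on
$U\times V$. By the \emph{rank} of $\lambda$ we mean the rank of this form. We
denote its kernel in $V$ by $K_\lambda$. For $y\in V^m$, the character
$x\mapsto\chi(\lambda(\ip xy))$ of $U^m$ is trivial exactly when
$y\in K_\lambda^m$. Hence
\begin{equation}\label{eq:bias}
 \Big|\Ex_x\chi\big(\lambda(\ip xy)\big)\Big|\le\eps
 \qquad\text{for every } y\in V^m\setminus K_\lambda^m .
\end{equation}

\begin{lemma}\label{lem:rank}
If $\lambda\in W^*$ has rank $r\le h$, there is an effective divisor $Q_\lambda$
of degree $r$ such that $\lambda$ vanishes on $W(Q_\lambda)$ and the two kernels
of its form are $U(Q_\lambda)$ and $V(Q_\lambda)$. In particular, every non-zero
$\lambda$ has positive rank.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the finite family of effective divisors $Q$ of degree at most
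$4h$ such that $\lambda$ vanishes on $W(Q)$. By Fact~\ref{fact:rr}(c), it is
closed under $\wedge$.

For a non-zero $a\in U$, the divisor $D_a=\operatorname{div}(a)+4hP_\infty$ is
effective of degree $4h$, and
\[
 aV=\mathcal L(6hP_\infty-\operatorname{div}(a))=W(D_a).
\]
Thus $a$ is in the kernel of the form if and only if $D_a\in\mathcal Q$. Since
$\dim U>h$, the kernel in $U$ is non-zero. So $\mathcal Q$ is non-empty and has a
least element $Q_\lambda$. Now $D_a\in\mathcal Q$ if and only if
$D_a\ge Q_\lambda$, that is, if and only if $a\in U(Q_\lambda)$. The kernel in $U$
is therefore $U(Q_\lambda)$.

The bound $\dim\mathcal L(G)\le\deg G+1$, valid for $\deg G\ge0$, gives
\[
 r=\dim U-\dim U(Q_\lambda)\ge\deg Q_\lambda-g .
\]
Hence $\deg Q_\lambda\le2h$, and Fact~\ref{fact:rr}(b) gives $r=\deg Q_\lambda$.
Finally, $K_\lambda$ contains $V(Q_\lambda)$, and both have codimension $r$.
\end{proof}

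\subsection{What a pair of messages reveals}\label{sec:blocks}

A \emph{$Q$-cell} is the set of Bob's inputs $(y,v)$ for which $y$ lies in a given
coset of $V(Q)^m$ and $v$ lies in a given coset of $W(Q)$. If $\deg Q\le100h/m$,
then $\deg Q\le h$ and $\eps\le q^{-m\deg Q}$. In that case every $Q$-cell has
measure at most
\begin{equation}\label{eq:cell}
 (q^{-m\deg Q}+\eps)\,q^{-\deg Q}\le2q^{-(m+1)\deg Q}.
\end{equation}

\begin{definition}[Block]
A \emph{block} is a set $B\subseteq\Omega_B$ together with an effective divisor
$Q_B$ such that:
\begin{itemize}
\item[(i)] $\deg Q_B\le2h/m$, the set $B$ lies in one $Q_B$-cell, and
$\mu(B)\ge q^{-3h}$;
\item[(ii)] if $D$ is effective with $\deg D\le50h/m$ and $(y,v)$ is uniform in
$B$, then $y$ lies in any given coset of $V(Q_B+D)^m$ with probability at most
$q^{-(m/2)\deg D}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:partition}
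Let $0<\sigma\le h$. Every $M\subseteq\Omega_B$ can be partitioned into blocks $B$
with $\deg Q_B\le2\sigma/m$ and a remainder of measure less than $2q^{-\sigma}$.
\end{lemma}

\begin{proof}
It suffices to find one such block inside any $M$ with $\mu(M)\ge2q^{-\sigma}$,
since we can then remove it and repeat. Among all effective $Q$ of degree at most
$100h/m$ and all $Q$-cells $\Gamma$, choose a pair maximising
\[
 \mu(M\cap\Gamma)\,q^{(m/2+1)\deg Q}.
\]
Put $B=M\cap\Gamma$ and $Q_B=Q$. Comparing with the divisor $0$ and using
\eqref{eq:cell}, we get
\[
 2q^{-\sigma}\le\mu(M)\le\mu(B)\,q^{(m/2+1)\deg Q}\le2q^{-(m/2)\deg Q}.
\]
So $\deg Q\le2\sigma/m$ and $\mu(B)\ge q^{-2\sigma-2\sigma/m}\ge q^{-3h}$. This
proves (i).

For (ii), let $e=\deg D\le50h/m$. The divisor $Q+D$ took part in the maximisation,
so every $(Q+D)$-cell contains at most a $q^{-(m/2+1)e}$ fraction of $B$. On $B$,
the element $v$ lies in one coset of $W(Q)$, and hence in $q^e$ cosets of
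$W(Q+D)$. The event in (ii) is therefore covered by $q^e$ such cells.
\end{proof}

The next lemma says that a block does not notice a change of $Z$ by a multiple of
its divisor. It is important that the change may depend on Alice's set.

\begin{lemma}\label{lem:shift}
Let $B$ be a block, let $z\in W$, let $A_1,A_2,\dots$ be disjoint subsets of
$\Omega_A$, and let $z_1,z_2,\ldots\in z+W(Q_B)$. Then
\[
 \sum_i\big|\nu_z(A_i\times B)-\nu_{z_i}(A_i\times B)\big|\le\frac{\mu(B)}{100}.
\]
\end{lemma}

\begin{proof}
Write $W'=W(Q_B)$ and fix $(y_0,v_0)\in B$. For $(y,v)\in B$ we have
$Z=Z_0+\Delta$, where
\[
 Z_0=\ip x{y_0}+u+v_0,\qquad \Delta=\ip x{y-y_0}+(v-v_0)\in W' .
\]
For a linear functional $\varphi$ on $W'$, put
\[
 \gamma_\varphi(x)=\Ex_{(y,v)\in B}\chi(\varphi(\Delta)),\qquad
 S(x)=\sum_{\varphi\ne0}|\gamma_\varphi(x)| .
\]
We first show that
\begin{equation}\label{eq:S}
 \Ex_xS(x)\le1/200 .
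\end{equation}
For each $\varphi\ne0$ fix an extension $\lambda\in W^*$, and let $r$ be its rank.
Let $(y,v)$ and $(y',v')$ be independent and uniform in $B$. By Cauchy--Schwarz
and \eqref{eq:bias},
\begin{equation}\label{eq:second}
 \Big(\Ex_x|\gamma_\varphi(x)|\Big)^2
 \le\Ex_{(y,v),(y',v')}\Big[\chi(\lambda(v-v'))\,
      \Ex_x\chi\big(\lambda(\ip x{y-y'})\big)\Big]
 \le\Pr[\,y-y'\in K_\lambda^m\,]+\eps .
\end{equation}

\emph{High rank: $r>50h/m$.} A coset of $K_\lambda^m$ has probability at most
$q^{-mr}+\eps\le2q^{-50h}$ under $\mu$, and hence at most $2q^{-47h}$ inside $B$.
So \eqref{eq:second} gives $\Ex|\gamma_\varphi|\le q^{-23h}$. There are at most
$|W|\le q^{11h}$ functionals, so these contribute at most $q^{-12h}$ to $\Ex S$.

\emph{Low rank: $r\le50h/m$.} Take $Q_\lambda$ from Lemma~\ref{lem:rank} and write
$Q_B\vee Q_\lambda=Q_B+D$. Let $e=\deg D$, so that $e\le r$. The functional
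$\varphi$ vanishes on $W(Q_B+D)$ but not on $W(Q_B)$, so $e\ge1$. Since $y-y'$
always lies in $V(Q_B)^m$, it lies in $K_\lambda^m=V(Q_\lambda)^m$ only if it lies
in $V(Q_B+D)^m$. By property (ii) this has probability at most $q^{-me/2}$. Also
$\eps\le q^{-me/2}$, so \eqref{eq:second} gives
$\Ex|\gamma_\varphi|\le2q^{-me/4}$.

There are at most $(4hq)^e$ divisors $D$ of degree $e$. For each of them, $q^e$
functionals on $W'$ vanish on $W(Q_B+D)$. By \eqref{eq:params}, the low-rank
functionals thus contribute at most
\[
 2\sum_{e\ge1}\big(4hq^2q^{-m/4}\big)^e
 =2\sum_{e\ge1}\big(2^{26-3m}h\big)^e\le2^{-200}.
\]
This proves \eqref{eq:S}.

Now fix Alice's input $(x,u)$, and let $(y,v)$ be uniform in $B$. If
$Z_0\notin z+W'$, then $\Pr[Z=z]=\Pr[Z=z_i]=0$. If $Z_0\in z+W'$, Fourier
inversion on $W'$ shows that both probabilities are within $S(x)/|W'|$ of
$1/|W'|$. Using the formula for the density of $\nu_z$, we obtain
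\[
 \big|\nu_z(A_i\times B)-\nu_{z_i}(A_i\times B)\big|
 \le2\mu(B)\Ex_{(x,u)\sim\mu}\Big[\one_{A_i}(x,u)\cdot
   \frac{|W|}{|W'|}\,\one[Z_0\in z+W']\cdot S(x)\Big].
\]
Sum over $i$ and use $\sum_i\one_{A_i}\le1$. For fixed $x$, the element $Z_0$ is
uniform in $W$, because $u$ is. The sum is therefore at most $2\mu(B)\Ex S$, and
\eqref{eq:S} finishes the proof.
\end{proof}

Applying the lemma once on each side gives the main step.

\begin{proposition}\label{prop:gcd}
Let $\mathcal A$ and $\mathcal B$ be families of disjoint blocks in $\Omega_A$ and
$\Omega_B$. Let $R$ be an effective divisor and let $z\in W(R)$. Then
\[
 \sum_{\substack{A\in\mathcal A,\ B\in\mathcal B\\ Q_A\wedge Q_B\le R}}
 \big|\nu_0(A\times B)-\nu_z(A\times B)\big|\le\frac1{50}.
\]
\end{proposition}

\begin{proof}
For each pair in the sum, Fact~\ref{fact:rr}(c) gives
$z\in W(Q_A\wedge Q_B)=W(Q_A)+W(Q_B)$. So there is an element $z_{AB}\in W(Q_B)$
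with $z_{AB}\in z+W(Q_A)$. The term for this pair is at most
\[
 \big|\nu_0(A\times B)-\nu_{z_{AB}}(A\times B)\big|
 +\big|\nu_{z_{AB}}(A\times B)-\nu_z(A\times B)\big| .
\]
For fixed $B$, the first summands add up to at most $\mu(B)/100$, by
Lemma~\ref{lem:shift} applied at $0$. For fixed $A$, the second summands add up to
at most $\mu(A)/100$, by Alice's version of the lemma applied at $z$. It remains
to sum over $B$ and over $A$, respectively.
\end{proof}

\subsection{Discarding the correlation between the inputs}\label{sec:cor}

\begin{lemma}\label{lem:cor}
For all $A\subseteq\Omega_A$ and $B\subseteq\Omega_B$,
\[
 \nu_0(A\times B)\le\mu(A)\mu(B)+\frac{\mu(A)+\mu(B)}{200h}.
\]
\end{lemma}

\begin{proof}
For $\lambda\in W^*$ define functions of the seeds by
$\alpha_\lambda(x)=\Ex_u[\one_A(x,u)\chi(\lambda(u))]$ and
$\beta_\lambda(y)=\Ex_v[\one_B(y,v)\chi(\lambda(v))]$. The density of $\nu_0$ is
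$\sum_\lambda\chi(\lambda(Z))$, so
\[
 \nu_0(A\times B)=\sum_{\lambda\in W^*}T_\lambda,\qquad
 T_\lambda=\Ex_{x,y}\big[\alpha_\lambda(x)\beta_\lambda(y)
   \chi(\lambda(\ip xy))\big].
\]
Here $T_0=\mu(A)\mu(B)$. For $\lambda\ne0$, two applications of Cauchy--Schwarz
give
\[
 |T_\lambda|\le\|\alpha_\lambda\|_2\|\beta_\lambda\|_2
 \Big(\Ex_{y,y'}\big|\Ex_x\chi\big(\lambda(\ip x{y-y'})\big)\big|^2\Big)^{1/4},
\]
where norms are taken with respect to uniform seeds. By Lemma~\ref{lem:rank},
$K_\lambda\ne V$, so $\Pr[y-y'\in K_\lambda^m]\le q^{-m}+\eps$. By
\eqref{eq:bias} and \eqref{eq:params}, the last factor is at most
$(q^{-m}+2\eps)^{1/4}\le2^{1-3m}\le1/(100h)$. Finally, Parseval's identity gives
\[
 \sum_\lambda\|\alpha_\lambda\|_2\|\beta_\lambda\|_2
 \le\frac12\sum_\lambda\big(\|\alpha_\lambda\|_2^2+\|\beta_\lambda\|_2^2\big)
 =\frac{\mu(A)+\mu(B)}2 .\qedhere
\]
\end{proof}

\subsection{From a short protocol to an agreement protocol}\label{sec:finish}

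\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a protocol of cost $s$ for $\FIP_{h,m}$ that uses $\rho$. Put
\[
 \sigma=\frac{s+7}{12},\qquad t=\frac{2\sigma}m=\frac{s+7}{6m}.
\]
If $\sigma>h$ there is nothing to prove, so assume $\sigma\le h$. Then $t\le h$.
We will show that
\begin{equation}\label{eq:goal}
 t\ge1\qquad\text{and}\qquad h\agr_\rho(1/h)\le22t .
\end{equation}
By Lemma~\ref{lem:colagr}, this gives $s+7=\Omega(m\col_\rho(h))$. It also gives
$s+7\ge6m\ge600$, so the theorem follows.

\medskip\noindent\emph{Refining the messages.}
Let $\omega_A$ and $\omega_B$ denote all the randomness of Alice and of Bob,
including private coins. For each value of $\omega_A$, Alice's message partitions
$\Omega_A$ into fewer than $2^{s+1}$ classes. Apply Lemma~\ref{lem:partition} to
each class. This gives disjoint blocks with divisors of degree at most $t$, and a
remainder of total measure at most $2^{s+1}\cdot2q^{-\sigma}=1/32$. Let
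$\mathbf Q_A$ be the divisor of the block that contains Alice's input, or $0$ if
the input is in the remainder. It is determined by $\omega_A$ and her input.
Define $\mathbf Q_B$ in the same way.

\medskip\noindent\emph{Choosing the hard no-instances.}
Let $\pi$ range over the divisors $jP$, where $P$ is a place and $j\ge1$, and put
$d(\pi)=\deg P$. Every effective divisor $Q$ satisfies
$\deg Q=\sum_{\pi\le Q}d(\pi)$.

For each $\pi$, consider the following agreement protocol for $\rho$. Alice
samples an input from $\mu$ with her private coins and outputs $1$ if
$\pi\le\mathbf Q_A$. Bob does the same with an independent input and
$\mathbf Q_B$. Let $w_\pi$ be the cost and $c_\pi$ the success probability of this
protocol. Only finitely many $w_\pi$ are non-zero, and
\begin{equation}\label{eq:weight}
 \sum_\pi d(\pi)\,w_\pi=\Ex\deg\mathbf Q_A+\Ex\deg\mathbf Q_B\le2t .
\end{equation}
Put $\tau=2t/h$. Call $\pi$ \emph{heavy} if $w_\pi>\tau$, and \emph{light}
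otherwise. Since $w_{jP}$ is non-increasing in $j$, there is an effective divisor
$R$ such that $\pi$ is heavy exactly when $\pi\le R$. By \eqref{eq:weight},
$\deg R\le2t/\tau=h$. By Fact~\ref{fact:rr}(b), we can choose a non-zero
$z\in W(R)$.

\medskip\noindent\emph{The players must meet outside $R$.}
The protocol accepts with probability at least $2/3$ under $\nu_0$ and at most
$1/3$ under $\nu_z$. Fix $\omega_A$ and $\omega_B$. The referee's acceptance
probability is then constant on each product $A\times B$ of blocks, even if he
sees $\omega_A$ and $\omega_B$. By Proposition~\ref{prop:gcd}, the products with
$Q_A\wedge Q_B\le R$ contribute at most $1/50$ to the difference between the two
acceptance probabilities. All other inputs contribute at most their
$\nu_0$-measure. The marginals of $\nu_0$ are uniform, so the two remainders
account for at most $1/16$ of this measure. Averaging over $\omega_A$ and
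$\omega_B$, we get
\[
 \Pr_{\nu_0}[\mathbf Q_A\wedge\mathbf Q_B\not\le R]
 \ge\frac13-\frac1{50}-\frac1{16}\ge\frac14 .
\]
When this event occurs, some light $\pi$ satisfies both $\pi\le\mathbf Q_A$ and
$\pi\le\mathbf Q_B$. Apply Lemma~\ref{lem:cor} to these two conditions for each
fixed $\omega_A,\omega_B$, and average. With \eqref{eq:weight} this gives
\[
 \frac14\le\sum_{\pi\text{ light}}
   \Pr_{\nu_0}[\pi\le\mathbf Q_A,\ \pi\le\mathbf Q_B]
 \le\sum_{\pi\text{ light}}\Big(c_\pi+\frac{w_\pi}{200h}\Big)
 \le\sum_{\pi\text{ light}}c_\pi+\frac1{100}.
\]

\medskip\noindent\emph{Amplifying one agreement protocol.}
The light $c_\pi$ sum to at least $1/5$, and the $w_\pi$ sum to at most $2t$. Hence
there is a $\pi$ with
\[
 0<w_\pi\le\tau\qquad\text{and}\qquad c_\pi\ge\frac{w_\pi}{10t}.
\]
As $w_\pi>0$, one of $\mathbf Q_A,\mathbf Q_B$ is sometimes non-zero, and so
$t\ge1$.

Run $N=\lceil10\tau/w_\pi\rceil$ independent copies of the agreement protocol for
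$\pi$, and let each player output the OR of their bits. The cost is at most
$Nw_\pi\le11\tau=22t/h$. Since $Nc_\pi\ge\tau/t=2/h$, the success probability is
at least
\[
 1-(1-c_\pi)^N\ge1-e^{-2/h}\ge1/h .
\]
This proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Consequences for particular sources}

To apply Theorem~\ref{thm:main} we need lower bounds on collision complexity. We
take them from hypercontractivity, following the appendix of~\cite{BGI}, where it
is shown that $\col_{\rho_{\mathit{disj}}}(n)=\Omega(n^{1/4})$.

For $\rho_{BSC_p}$ with $0<p\le1/2$, the two-function hypercontractivity
theorem~\cite[Chapter 10]{OD} states that
$\Ex[\alpha\beta]\le\|\alpha\|_{2-2p}\|\beta\|_{2-2p}$ whenever $\alpha$ is a
function of Alice's samples and $\beta$ is a function of Bob's. Let
$\alpha,\beta\in[0,1]$ be the conditional probabilities of outputting $1$ in an
agreement protocol of cost $w$. Its success probability is at most
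\[
 (\Ex\alpha\cdot\Ex\beta)^{1/(2-2p)}\le(w/2)^{1/(1-p)} .
\]
Hence $\agr_{\rho_{BSC_p}}(1/n)\ge2n^{p-1}$, and Lemma~\ref{lem:colagr} gives
$\col_{\rho_{BSC_p}}(n)=\Omega(n^p)$. The case $p=1/2$ is $\rho_\priv$.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Parts (i) and (ii) are Theorem~\ref{thm:main} with $k=\lceil C\log n\rceil$ and
$k=\lceil\sqrt n\rceil$, respectively.

For the lower bound in (iii), let $n'=\lfloor2^{k/C}\rfloor\le n$. If $k_0(p)$ is
large enough, then $C\log n'\le k\le n'$. The function $f_{n',k}$, padded to $n$
bits, then costs $\Omega((n')^p)=2^{\Omega(k)}$ with $\rho_{BSC_p}$. The upper
bound is the simulation of Canonne et al.~\cite{CGMS} in the form given by Kundu
and Lalonde~\cite{KL}: for a fixed non-product source, every Boolean function with
a $k$-bit public-coin protocol has an SMP protocol of cost $2^{O(k)}$ that uses
the source.
\end{proof}

\end{document}
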